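\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\vth}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\EOP}{~\hfill$\diamondsuit$\par\medskip}
\newcommand{\EOD}{~\hfill$\clubsuit$\par\medskip}
\newcommand{\EOR}{~\hfill$\odot$\par\medskip}

\begin{document}

\title{\bf A short proof of the reduction theorem for $\mu$-symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.} Gaeta and Morando showed that if $X$ is a
$\mu$-symmetry of a PDE, then its $\mu$-prolongation $Y$ is tangent to the
locus defined by the equation together with the conditions of
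$X$-invariance. This is the property on which $\mu$-symmetry reduction
rests. We prove it by contracting the identity that defines $Y$ twice, first
with the total derivatives and then with $Y$ itself. The argument treats
scalar equations and systems together and needs no transversality. It does
not use the corresponding theorem for standard symmetries, which it contains
as the case $\mu=0$.

\section*{Introduction}

A symmetry of a PDE can be used to lower the number of independent
variables, at the price of looking for invariant solutions only
\cite{Olv1}. Gaeta and Morando \cite{GM}, extending the $\la$-symmetries of
Muriel and Romero \cite{MuR} from ODEs to PDEs, found that this remains true
when the prolongation of a vector field $X$ is twisted by a one-form $\mu$.
Their main result, theorem 4 of \cite{GM}, says that the $\mu$-prolongation
$Y$ of a $\mu$-symmetry is tangent to the intersection of the solution
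manifold with the set $\I_X$ of $X$-invariant jets. The extension to systems
is obtained there through theorem 8.

The proof in \cite{GM} goes by comparison. A recursion is derived for the
difference between $Y$ and the standard prolongation $X^{(k)}$; this shows
that the two fields agree on $\I_X$; and one then appeals to the standard
theory, with its evolutionary representatives. Later accounts take the same
route (\cite[remark 1]{CGM}, \cite[section 4.1]{Gae}, \cite[remark 9]{CFG}).
Two other approaches are known. Remark 8 of \cite{GM} uses an induction on
the commutators of $Y$ with the total derivatives, starting from the
standard first order case. In \cite{CGM} a horizontal Maurer--Cartan
equation is integrated, so as to gauge a $\mu$-prolongation locally into a
standard one.

In this note we argue on $Y$ alone. The set $\I_X$ turns out to be the set
of points where $Y$ is annihilated by the contact forms $\vth$. Since
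$Y(Y\hook\vth)=Y\hook\Lie_Y\vth$, the definition of $Y$ then becomes a
homogeneous linear ODE for the functions $Y\hook\vth$, and the theorem
follows. The proof consists of lemma 1 and theorem 1 below. In section 3 we
also carry out the reduction itself, for which \cite{GM} refers to
\cite{Olv1}.

The ingredients have clear antecedents. The definition by contact forms is
that of \cite{GM}, and was recast by Morando \cite{Mor} in terms of a
deformed Lie derivative. Formula (3) below is the $\mu$-prolongation formula
of \cite{GM}, in the form given for evolutionary fields in \cite{CGM}; its
consequence (4) is equivalent to the triangular structure noticed in those
papers. The contraction with $Y$ is the classical reason why a contact
vector field preserves the zero set of its Hamiltonian (for contact
Hamiltonians see \cite[appendix 4]{Arn}). For untwisted symmetries on jet
bundles, such Hamiltonians and related invariant subsystems are considered
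by de Lucas \cite{dL}. Our contribution is the observation that this
contraction survives the twisting and yields the theorem directly.

\section{Prolongations and contact structure}

Let $M=\R^p\times\R^q$, with independent variables $x^i$ and dependent
variables $u=(u^1,\dots,u^q)$, the latter seen as a column vector. We fix
$k\ge1$ and use coordinates $(x,u_J)$, $|J|\le k$, on the jet space
$J^{(k)}M$. The multiindex obtained from $J$ by one more derivative in $x^i$
is written $J,i$. Repeated indices $i,m$ are summed, all objects are smooth,
and everything below applies equally to open subsets of $J^{(k)}M$.

The {\bf contact structure} $\E$ is the module generated by the components
of the $\R^q$-valued forms
$$ \vth_J \ = \ \dd u_J-u_{J,m}\,\dd x^m \ , \qquad |J|\le k-1 \ . $$
The total derivatives $D_i$ are not truncated, and functions on a jet space
are identified with their pullbacks to higher ones. Thus the contraction of
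$D_i$ with a one-form on $J^{(k)}M$ is a function on $J^{(k+1)}M$; we have
$D_i\hook\dd f=D_if$ and $D_i\hook\vth_J=0$.

Let $X=\xi^i(x,u)\,\pa_{x^i}+\varphi(x,u)\cdot\pa_u$ be a vector field on
$M$, with characteristic $Q=\varphi-\xi^mu_m$. Its {\bf invariant set} is
$$ \I_X \ = \ \{\, D_JQ=0 \ \hbox{ for all } |J|\le k-1 \,\}
   \ \subseteq \ J^{(k)}M \ . $$
Let $\mu=\La_i\,\dd x^i$, where the $\La_i$ are $q\times q$ matrix functions
on $J^{(1)}M$. The scalar case is $q=1$.

\head{Definition 1}
A vector field $Y=\xi^i\pa_{x^i}+\sum_{|J|\le k}\Psi_J\cdot\pa_{u_J}$ on
$J^{(k)}M$, with $\Psi_0=\varphi$, is the {\bf $\mu$-prolongation} of $X$ if
there are matrix functions $C_J^K$ such that
\begin{equation}
\Lie_Y\vth_J \ + \ \mu\,(Y\hook\vth_J) \ = \
\sum_{|K|\le k-1}C_J^K\,\vth_K \ , \qquad |J|\le k-1 \ .
\end{equation}
For $\mu=0$ this is the standard prolongation $X^{(k)}$. \EOD

This is the condition in definitions 5, 6, $5'$ and $6'$ of \cite{GM},
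written on the generators of $\E$. There $\mu$ is also required to satisfy
$[D_i+\La_i,D_j+\La_j]=0$. That condition ensures that $Y$ exists, and we
shall have no other use for it.

We call a closed set {\bf $Y$-invariant} if it contains every integral curve
of $Y$ that meets it. For a closed submanifold this is the same as tangency
of $Y$. For any closed set it implies tangency wherever the set is a
submanifold.

\head{Definition 2}
Let $\Delta$ be an equation or system $F(x,u^{(k)})=0$, with solution
manifold $\Sol_\Delta=\{F=0\}\subseteq J^{(k)}M$. We say that $X$ is a
{\bf $\mu$-symmetry} of $\Delta$ if $\Sol_\Delta$ is invariant under the
$\mu$-prolongation of $X$. We write $\Sol_X=\Sol_\Delta\cap\I_X$. \EOD

\section{$\mu$-symmetries and the invariant set}

Let $Y$ be the $\mu$-prolongation of $X$, and put
$$ W_J \ := \ \Psi_J-\xi^m u_{J,m} \ , \qquad |J|\le k \ . $$
Then $W_0=Q$, and $W_J=Y\hook\vth_J$ for $|J|\le k-1$. We first contract (1)
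with the total derivatives.

\head{Lemma 1}
{\it The set $\I_X$ is the set of common zeros of the $W_J$ with
$|J|\le k-1$.}

\head{Proof}
From $\Lie_Y\vth_J=\dd\Psi_J-u_{J,m}\,\dd\xi^m-\Psi_{J,m}\,\dd x^m$ we get
\begin{equation}
D_i\hook\Lie_Y\vth_J \ = \ D_i\Psi_J-u_{J,m}D_i\xi^m-\Psi_{J,i}
\ = \ D_iW_J-W_{J,i} \ .
\end{equation}
The contraction of (1) with $D_i$ therefore reads
\begin{equation}
W_{J,i} \ = \ (D_i+\La_i)\,W_J \ , \qquad |J|\le k-1 \ .
\end{equation}
Since $W_0=Q$, the Leibniz rule gives
\begin{equation}
W_J \ = \ D_JQ \ + \sum_{|K|<|J|}A_J^K\,D_KQ \ , \qquad |J|\le k \ ,
\end{equation}
for certain matrix functions $A_J^K$. This relation is triangular with unit
diagonal, so the $W_J$ and the $D_JQ$ with $|J|\le k-1$ have the same common
zeros. \EOP

We now contract (1) with $Y$. For $q=1$ the result is theorem 4 of
\cite{GM}.

\head{Theorem 1}
{\it Let $X$ be a $\mu$-symmetry of an equation or system $\Delta$ of order
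$k$, and let $Y$ be its $\mu$-prolongation. Then $\Sol_X$ is $Y$-invariant;
in particular $Y:\Sol_X\to\mathrm{T}\Sol_X$.}

\head{Proof}
As $[Y,Y]=0$, we have $Y\hook\Lie_Y\vth_J=Y(Y\hook\vth_J)=Y(W_J)$. Hence the
contraction of (1) with $Y$ reads
\begin{equation}
Y(W_J) \ = \ \sum_{|K|\le k-1}C_J^K\,W_K \ - \ \xi^i\La_i\,W_J \ ,
\qquad |J|\le k-1 \ .
\end{equation}
Along an integral curve of $Y$ this is a homogeneous linear system of ODEs
for the $W_J$. If they all vanish at one point of the curve, they vanish on
the whole curve. By lemma 1, $\I_X$ is thus $Y$-invariant. So is
$\Sol_\Delta$, by hypothesis, and hence so is their intersection $\Sol_X$.
\EOP

\head{Remark 1}
The field $X$ may vanish or fail to be transversal to the fibers, and the
sets $\I_X$ and $\Sol_X$ may be singular. The invariance of $\I_X$ holds for
every $X$, whether or not it is a $\mu$-symmetry of some equation. \EOR

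\head{Remark 2}
Remark 4 of \cite{GM} admits forms $\mu$ which satisfy the compatibility
condition only on $\Sol_\Delta$. Then $Y$ has to be constructed from (3),
each $W_J$ being computed from one chosen predecessor, and (1) may fail.
Theorem 1 remains true for such a $Y$, with arbitrary $\La_i$.

Indeed (4), and so lemma 1, hold as before. By induction, $\Psi_J$ and
$A_J^K$ involve derivatives of order at most $|J|$. For $|J|\le k-1$ the form
$\Lie_Y\vth_J$ is therefore a combination of the $\dd x^i$ and of contact
forms, and by (2) it equals $(D_iW_J-W_{J,i})\,\dd x^i$ modulo $\E$. By (4),
$D_iW_J-W_{J,i}$ is a linear combination of the $D_KQ$ with $|K|\le|J|$,
hence of the $W_K$ with $|K|\le|J|$, with coefficients defined on
$J^{(k)}M$. Contraction with $Y$ again gives a homogeneous linear system for
the $W_J$. \EOR

\head{Remark 3}
The standard case, on which the comparison proof relies, itself takes some
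work. It is derived in \cite{GM} from the assertion that $X^{(k)}$ reduces
to $\xi^iD_i$ on $\I_X$, and with truncated total derivatives this holds
only below the top order. Take $k=1$ and $X=x\pa_x+2u\pa_u$. On
$\I_X=\{2u=xu_x\}$ the field $X^{(1)}$ differs from $x(\pa_x+u_x\pa_u)$ by
$u_x\pa_{u_x}$, and only $X^{(1)}$ is tangent to $\I_X$. In (5) the top
order needs no separate treatment. \EOR

\section{Reduction of PDEs and systems}

The agreement of the two prolongations on $\I_X$ (lemma 5(i) and theorem 8
of \cite{GM}) was not needed above, but it can be read off from (4).

\head{Lemma 2}
{\it At the points of $\I_X$ one has $Y=X^{(k)}$.}

\head{Proof}
Over $\I_X$ the sum in (4) vanishes for all $|J|\le k$. Thus
$\Psi_J=D_JQ+\xi^mu_{J,m}$ there, an expression which does not depend on
$\mu$. \EOP

It remains to see that theorem 1 removes one independent variable. This step
is the usual one, see \cite[chapter 3]{Olv1} and, for conditional
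symmetries, \cite{ZTP}. We include it for completeness. Here, as in
\cite{GM}, transversality is assumed.

\head{Theorem 2}
{\it Let $X$ be a $\mu$-symmetry of $\Delta$, and let $z\in\I_X$ be a point
at which $\xi\neq0$. There are local coordinates
$(y^1,\dots,y^{p-1},\sigma,v^1,\dots,v^q)$ on $M$ with $X=\pa_\sigma$ such
that, taking $(y,\sigma)$ as independent variables, the following hold in a
box $N$ around $z$ in the jet coordinates $(y,\sigma,v_J)$:

{\rm (i)} $\I_X$ is given by $v_{J,\sigma}=0$, $|J|\le k-1$;

{\rm (ii)} if $F^0(y,\sigma,v^{(k)})$ denotes $F$ with all the
$v_{J,\sigma}$ set to zero, then the set of $(y,v^{(k)})$ where $F^0=0$ does
not depend on $\sigma$.}

\head{Proof}
Rectify $X$, so that $X=\pa_\sigma$ and the other $p+q-1$ coordinates are
invariants of $X$. Let $P$ be the tangent plane to a graph with jet $z$, at
the base point of $z$. As $Q(z)=0$, the plane $P$ contains $X$, so the
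differentials of the invariants have rank $p-1$ on $P$. Call $y$ a set of
$p-1$ invariants whose differentials are independent on $P$, and $v$ the
remaining ones. Then $\dd y,\dd\sigma$ are independent on $P$. Graphs with
jets near $z$ are thus locally graphs $v=v(y,\sigma)$, and by the chain rule
$(y,\sigma,v_J)$ are coordinates on a box $N$ around $z$.

The module $\E$ consists of the one-forms vanishing on all prolonged graphs
\cite[chapter 4]{Olv2}. On $N$ it is therefore also generated by the
components of the forms
$$ \omega_J \ = \ \dd v_J-\sum_{\alpha=1}^{p-1} v_{J,\alpha}\,\dd y^\alpha
   -v_{J,\sigma}\,\dd\sigma \ , \qquad |J|\le k-1 \ . $$
The coordinate field $Z=\pa_\sigma$ on $N$ projects to $X$ and satisfies
$\Lie_Z\omega_J=0$; so it satisfies (1) with $\mu=0$, and $Z=X^{(k)}$. Since
$Z\hook\omega_J=-v_{J,\sigma}$, lemma 1 applied to $Z$ gives (i).

By (i) and lemma 2, $\I_X\cap N$ is a union of $\sigma$-segments, and these
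are integral curves of $Y$. By theorem 1 each of them either lies in
$\Sol_X$ or is disjoint from it. This is (ii). \EOP

The $X$-invariant functions with jets in $N$ are locally those of the form
$v=\Phi(y)$. Fix any value $\sigma_0$ in the range of $\sigma$. By (ii),
such a function solves $\Delta$ if and only if $\Phi$ solves the
{\bf reduced system} $F^0(y,\sigma_0,v^{(k)})=0$, which has $p-1$
independent variables.

\section{Examples}

We write out (5) in two cases. The independent variables are $(x,t)$.

\subsubsection*{Example 1}

We take from \cite{GM} the scalar example $X=x\pa_x+2t\pa_t+u\pa_u$,
$\mu=\la\,\dd x$, with $\la$ constant and $k=2$. Here
$W_0=Q=u-xu_x-2tu_t$, $W_x=D_xQ+\la Q$ and $W_t=D_tQ$. The right hand sides
of (1) for $\vth_0$, $\vth_t$, $\vth_x$ are respectively $\vth_0$, $-\vth_t$
and $\la(\vth_0-x\vth_x-2t\vth_t)$. Thus (5) is
\begin{gather*}
Y(W_0)=(1-\la x)\,W_0 \ , \qquad Y(W_t)=-(1+\la x)\,W_t \ , \\
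Y(W_x)=\la\,(W_0-2xW_x-2tW_t) \ .
\end{gather*}
From the first of these and $\Psi_{tt}=-3u_{tt}$ we see that, for $x,t>0$,
the field $Y$ annihilates both sides of the equation
$$ x\,t\,u_{tt} \ = \ e^{\la x}\,Q/x \ . $$
With $y=x^2/t$, $\sigma=\log x$ and $v=u/x$, the reduced equation is
$y\,v_{yy}+2v_y=0$. We recover the solutions $u=c_1x+c_2t/x$ of \cite{GM}.

\subsubsection*{Example 2}

Let $u\in\R^q$, $k=1$, $X=x\pa_x$ and $\mu=\La\,\dd x$, with $\La$ any
constant matrix. Then $Q=-xu_x$ and $Y=x\pa_x+(\La Q-u_x)\cdot\pa_{u_x}$.
The right hand side of (1) vanishes, and (5) is $Y(Q)=-x\La Q$. Hence $Y$
annihilates $t$, $u$, $u_t$ and $e^{x\La}Q$, and $X$ is a $\mu$-symmetry of
every system
$$ u_t \ = \ G\big(t,u,e^{x\La}Q\big) \ . $$
In this case $X$ vanishes at $x=0$, and $\I_X=\{x=0\}\cup\{u_x=0\}$ is not a
manifold; theorem 1 applies all the same. For $x\ne0$, theorem 2 gives the
reduced system $u_t=G(t,u,0)$.

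\end{document}
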